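# Conduction block in the FitzHugh–Nagumo cable for all recovery parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courdurier and Paduro proved that five kinds of obstacle block propagation in the FitzHugh–Nagumo system under the strong damping condition $-f_0'(0)>1/\gamma$. We replace this condition by $f_0'(0)<0$ and allow recovery diffusion of any size. For the cubic $u(1-u)(u-\alpha)$ without recovery diffusion, we obtain blocking thresholds that are independent of the recovery parameters $\gamma\ge0$ and $\tau>0$ and of the incoming signal. These thresholds have the optimal order $1/\alpha$. The main tool is a universal interior bound for the system.

## 1. Introduction

### 1.1 The model

We study, for $x\in\mathbb R$ and $t>0$,
$$
v_t=\mathcal Av+f(v,x)-w,\qquad \tau w_t=D\mathcal Aw+v-\gamma w,\qquad \mathcal A=\frac1m\,\partial_x(m\,\partial_x).\tag{1}
$$
Here $\tau>0$ and $\gamma,D\ge0$ are constants. The weight $m(x)$ is measurable and lies between two positive constants. The function $f(u,x)$ is measurable in $x$, and is locally bounded and locally Lipschitz in $u$, uniformly in $x$.

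The operator $a^{-1}\partial_x(b\,\partial_x)$ of Courdurier and Paduro [CP] becomes $\mathcal A$, with $m=\sqrt{ab}$, in the coordinate $\int\sqrt{a/b}\,dx$. We measure all lengths in this coordinate. Thus (1) is the system of [CP] when $D=0$, and also, after rescaling $D$, when $a$ and $b$ are constant. An axon of radius $r$ has $m=r^{3/2}$.

A *solution* is a weak solution with $v,w\in C([0,\infty);C_b(\mathbb R))$ and $v\in L^2(0,T;H^1_{\rm loc})$ for all $T$, and likewise for $w$ if $D>0$. The initial data are $(v^{\rm in},w^{\rm in})$. Below we always have $uf(u,x)\le C(1+u^2)$, so bounded uniformly continuous data give global solutions by the standard theory.

The five media of [CP] are as follows. Put $k=(1+p)^{-3/2}$ with $p\ge0$, and let $f=f_0(u)$ wherever nothing else is specified.

- **(i)** $m=1$, and $f=f_0+pg$ on $[0,L]$, where $ug(u)<0$ for $|u|>\eta$.
- **(ii)** $m=1$, and $uf(u,x)\le-\kappa_1u^2$ on $[0,L]$ for some $\kappa_1>0$.
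- **(iii)** $m=1$ for $x<0$ and $m=k$ for $x>0$. Here we set $L=0$.
- **(iv)** $m=k$ on $[0,L]$ and $m=1$ elsewhere.
- **(v)** $m=1$ on $[0,L]$ and $m=k$ elsewhere.

We also single out the *shunt*, a special case of (i) or (ii):

- **(S)** $m=1$, and $f=f_0-pu$ or $f=-pu$ on $[0,L]$.

### 1.2 Previous results

For the scalar bistable equation, block is characterised by stationary solutions. Pauwelussen [P1] treated a jump in diameter, and Lewis and Keener [LK] treated a gap of depressed excitability.

For the system, the best result I know is [CP, Theorem 2.12]. It assumes $D=0$, $f_0(0)=0$,
$$
-f_0'(0)>1/\gamma,\qquad f_0(u)/u\le-1/\gamma\ \text{ for large }|u|.\tag{2}
$$
It also assumes $\kappa_1=1/\gamma$ in (ii), and that $\eta$ in (i) is below a constant determined by $f_0$ and $\gamma$. For a sufficiently strong obstacle and a suitable $L$, it constructs stationary coupled upper and lower solutions that decay at $-\infty$. These give block for all $\tau>0$ and for data of any prescribed height. Theorem 2.14 of [CP] extends case (ii), and case (i) with $g(0)=0$, to sufficiently small $D>0$.

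Related damping conditions occur in Pauwelussen's earlier blocking theorem for the system [P2] and in the contracting rectangles of Rauch and Smoller [RS]. The condition is also assumed in the recent paper [R].

For the cubic
$$
f_0(u)=u(1-u)(u-\alpha),\qquad 0<\alpha<1,\tag{3}
$$
condition (2) says $\alpha\gamma>1$. The kinetics has a single equilibrium exactly when $\gamma<4/(1-\alpha)^2$. So for $\alpha\le3-2\sqrt2\approx0.17$, including the common value $\alpha=0.1$, condition (2) excludes the whole monostable excitable regime.

### 1.3 New results

We replace (2) by a hypothesis that does not involve $\gamma$:
$$
f_0(0)=0,\qquad \limsup_{u\to0}\frac{f_0(u)}u<0,\qquad \limsup_{|u|\to\infty}\frac{f_0(u)}u<0.\tag{F}
$$

Say that a medium *blocks* if there are $\nu,\varepsilon,C>0$ with the following property. For every $\tau>0$ and $\beta\in[0,1]$, with $\psi(x)=\beta+e^{\nu x}$, every solution satisfies
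$$
|v^{\rm in}|,|w^{\rm in}|\le\varepsilon\psi\quad\Longrightarrow\quad |v|+|w|\le C\psi\ \text{ on }\mathbb R\times[0,\infty).
$$
The choice $\beta=0$ gives the directional blocking of [CP]. It covers data of any height that are supported far enough to the right.

**Theorem 1.** *Assume (F), and let $\gamma>0$ and $D\ge0$ be arbitrary. There are $\eta_*,p_*,L_*>0$ such that the medium blocks in each of these cases:*

- *(i) with $D=0$, $\eta\le\eta_*$ and $p\min(1,L)\ge p_*$;*
- *(i) with $\eta=0$, $p\ge p_*$ and $L\ge L_*$;*
- *(ii) with $L\ge L_*$;*
- *(iii) with $p\ge p_*$;*
- *(iv) or (v) with $p\ge p_*$ and $L\ge L_*$.*

*The constant $\eta_*$ depends only on $f_0$ and $\gamma$. The constants $p_*,L_*$ depend only on $f_0,\gamma,D$, and on $g$ in (i) or $\kappa_1$ in (ii).*

Proposition 6 below gives a blocking criterion for general measurable media. For the cubic, the dependence on $\gamma$ can be removed altogether.

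**Theorem 2.** *There is an absolute constant $C_*$ with the following property. Let $f_0$ be the cubic (3), let $D=0$, and let $\gamma\ge0$ and $\tau>0$ be arbitrary. Assume one of:*

- *(S) with $\min(\sqrt p,\,pL)\ge C_*/\alpha$;*
- *(iii) with $p\ge C_*/\alpha$;*
- *(iv) with $p\ge C_*/\alpha$ and $L\ge2$;*
- *(v) with $p\ge C_*/\alpha$ and $L\ge C_*/\sqrt\alpha$.*

*Then every solution whose data vanish on $(-\infty,L+2]$ satisfies, for all $t\ge0$,*
$$
|v|\le\tfrac\alpha2\,e^{\sqrt\alpha\,x/4}\quad(x\le0),\qquad |w|\le C_*(1+\tau^{-1/2})\,\alpha\, e^{\sqrt\alpha\,x/4}\quad(x\le-2).
$$

The proof uses the equations only for $x<L+2$. The medium, the data and any applied stimulus to the right of that point are therefore arbitrary. This comes from the following bound of Keller–Osserman type.

**Theorem 3.** *Let $f=f_0$ be the cubic (3), and let $m=1$, $D=0$, $\gamma\ge0$, $\tau>0$. Let $(v,w)$ solve (1) on $(x_0,x_1)\times(0,T)$ with zero initial data. Assume that $v$ is continuous on the closed rectangle and lies in $L^2(0,T;H^1(x_0,x_1))$. Then, with an absolute constant $C$,*
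$$
|v(x,t)|\le C\Big(1+\frac1{\min(x-x_0,\;x_1-x)}\Big).
$$
*If in addition $|v(x_0,t)|\le1$ for all $t$, then $|v(x,t)|\le C\big(1+(x_1-x)^{-1}\big)$.*

The last theorem shows that the method of [CP] cannot give these results, and that they are close to optimal.

**Theorem 4.** *Let $D=0$.*

*(a) Let $\gamma>0$, and let $f_0$ be $C^1$ near $0$ with $-f_0'(0)<1/\gamma$. In each of the five media, a stationary barrier in the sense of [CP] that tends to zero at $-\infty$ has equal upper and lower components.*

*(b) Let $f_0$ be the cubic with $\alpha<1/2$, and let $\gamma\ge0$. Consider either (iii)–(v), with any $L$ and*
$$
(1+p)^3<1+\frac{1-2\alpha}{\alpha^3(2-\alpha)},\tag{4}
$$
*or (S) with $L\le\min(1,p^{-1/2})$ and $1+pL\le c_*/\alpha$, where $c_*>0$ is an absolute constant. Then there is a compactly supported $0\le\phi\le1$ such that, for all large $x_1$, the data $(\phi(\cdot-x_1),0)$ give*
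$$
\liminf_{x\to-\infty}\ \liminf_{\tau\to\infty}\ \sup_{t\ge0}v(x,t)\ge1 .
$$

*(c) If the middle condition in (F) is replaced by $f_0'(0)>0$, then none of the five media blocks (with $g(0)=0$ in (i)).*

Condition (4) holds when $\alpha\le1/4$ and $p\le1/(3\alpha)$. So for $\alpha\le1/4$, the threshold in $p$ for block at all recovery parameters lies between $1/(3\alpha)$ and $C_*/\alpha$. Similarly, for small $\alpha$ and $p\ge (C_*/\alpha)^2$, the critical length of a shunt has exact order $1/(\alpha p)$. The construction in [CP] uses a length of order $p^{-1/2}$.

I do not determine exact thresholds, and the constants are not optimised. Where (2) holds, the explicit barriers of [CP] may give better numerical values, including a larger admissible $\eta$. I also do not treat the variable coefficient $D(x)$ allowed in [CP].

**Methods.** The energy $\int(v^2+\tau w^2)$ is classical [RS]. Lemma 8 is an instance of the principle of Boyd and Doyle [BD] that the peak gain of a linear system of fixed order is controlled by its $H^\infty$ norm. The kernel in Lemma 9 has a known Bessel-function formula [DR], which we do not use. The contour integral in Section 5 is that of Da Prato and Grisvard [DG]. The rescaling in Section 4 follows the usual approach to universal bounds, as in [PQS].

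## 2. Proof of Theorem 1

By (F) there are $\kappa,\rho\in(0,1]$ and $H_0>0$ such that
$$
uf_0(u)\le-\kappa u^2\ \text{ if }|u|\le\rho\text{ or }|u|\ge1/\rho,\qquad uf_0(u)\le-\kappa u^2+H_0|u|\ \text{ for all }u.\tag{5}
$$
In case (ii) we also take $\kappa\le\kappa_1$. Define $\mu>0$ by $\mu^2=\frac18\min(\kappa,\gamma/D)$, where $\gamma/0=\infty$, and put $\nu=\mu/2$. If $Z>0$ and $|Z'|\le\nu Z$, for example if $Z=\psi$, then
$$
\int e^{-2\mu|x-y|}Z(y)^2\,dy\le\frac2\mu Z(x)^2.\tag{6}
$$
If $D=0$, the recovery equation gives
$$
|w(x,t)|\le|w^{\rm in}(x)|+\gamma^{-1}\sup_{s\le t}|v(x,s)|.\tag{7}
$$
Let $m_*(x)$ be the larger of the essential infima of $m$ on $(x-1,x)$ and on $(x,x+1)$.

### 2.1 An estimate uniform in $\tau$

**Lemma 5.** *Let $(v,w)$ solve (1) on $\mathbb R\times[0,T]$, with $f(v,x)$ replaced by a bounded function $F(x,t)$ such that $vF\le-\kappa v^2+H(x)|v|$, where $H\ge0$. Suppose $|v^{\rm in}|,|w^{\rm in}|\le\Psi$, where $\Psi$ is bounded and Lipschitz with $|\Psi'|\le\Psi$. Then*
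$$
m_*(x)\,v(x,t)^2\le C_1\int e^{-2\mu|x-y|}\big(H^2+\Psi^2\big)\,m\,dy ,
$$
*with $C_1=C_1(\kappa,\gamma)$. If $D>0$, the same bound holds for $w$, with a constant that also depends on $D$.*

*Proof.* Fix $x$. Write $\|u\|^2=\int e^{-2\mu|x-y|}u^2m\,dy$, with inner product $(\cdot,\cdot)$, and let $P=\|H\|^2+\|\Psi\|^2$. Integration by parts gives
$$
(\mathcal Au,u)\le-\|u_y\|^2+2\mu\|u\|\|u_y\|\le\min\big\{\mu^2\|u\|^2,\ -\tfrac12\|u_y\|^2+2\mu^2\|u\|^2\big\}.
$$

*Step 1: $\|w\|^2\le CP$.* Put $X=\|v\|^2$ and $Y=\|w\|^2$. Test the two equations with $v$ and $w$. The coupling terms cancel, and Young's inequality gives
$$
(X+\tau Y)'\le-\kappa X-\gamma Y+2P/\kappa .
$$
The decay rate is at least $\min(\kappa,\gamma/\tau)$, so $X+\tau Y\le C(1+\tau)P$. If $\tau\ge1$, this gives $Y\le CP$. If $\tau\le1$, it gives $X\le CP$, and then $\tau Y'\le-\gamma Y+2\sqrt{XY}$ gives $Y\le CP$.

*Step 2: the pointwise bound.* Let $G=H+|w|$, so that $\|G\|^2\le CP$. By the scalar maximum principle, $|v|\le U$, where
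$$
U_t=\mathcal AU-\kappa U+G,\qquad U(0)=\Psi .
$$
Put $N=\|U_y\|^2+\kappa\|U\|^2$. Testing with $U$ and with $U_t$ gives
$$
(\|U\|^2)'\le-N+2\|G\|^2/\kappa,\qquad \tfrac12N'+\|U_t\|^2\le(\|G\|+2\mu\|U_y\|)\|U_t\| .
$$
The second test is justified by $L^2$ maximal regularity, after approximating $G$ and $\Psi$ by compactly supported functions. It implies $N'\le\|G\|^2+N/2$. Hence
$$
(\|U\|^2+N)'\le-N/2+CP .
$$
Since $N\ge\kappa\|U\|^2$ and the initial value is at most $3P$, we get $\|U\|^2+N\le CP$. Sobolev's inequality on $(x-1,x)$ or $(x,x+1)$ now gives $m_*(x)U(x,t)^2\le CP$.

If $D>0$, use the time $s=Dt/\tau$, in which $w_s=\mathcal Aw-(\gamma/D)w+v/D$. Step 2 applies to $w$ with $G=|v|/D$ and with $8\mu^2$ in place of $\kappa$. ∎

### 2.2 A general criterion

**Proposition 6.** *Suppose that $f=f_0$ for $x<x_0$, and that $uf(u,x)\le-\kappa u^2+H(x)|u|$ for $x>x_0$, with $H\ge0$ bounded. The medium blocks if*
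$$
J:=\sup_{x\le x_0}\frac1{m_*(x)}\int_{x_0}^\infty e^{-2\mu(y-x)}H(y)^2m(y)\,dy\le\frac{\rho^2}{4C_1}.
$$

*Proof.* Let $\Psi=\min(K_0,\varepsilon\psi)$, where $K_0$ bounds the data. As long as $|v|\le\rho$ on $(-\infty,x_0]$, Lemma 5 applies with $H\mathbf 1_{(x_0,\infty)}$. By (6),
$$
v(x,t)^2\le C_1J+\frac{2C_1\sup m}{\mu\inf m}\,\varepsilon^2\psi(x_0)^2\qquad(x\le x_0).
$$
Choose $\varepsilon$, independently of $\beta$, $\tau$ and $K_0$, so that the last term is at most $\rho^2/4$ and $\varepsilon\psi(x_0)<\rho$. Then $v^2\le\rho^2/2$ on $(-\infty,x_0]$. By continuity in time, the assumption $|v|\le\rho$ there holds for all $t$.

Since $H\mathbf 1_{(x_0,\infty)}\le C\psi$, Lemma 5 together with (6) and (7) gives $|v|+|w|\le C\psi$. ∎

Take $H=H_0$, except on the gap in (ii), where we take $H=0$. Take $x_0=0$ in (ii)–(iv), and $x_0=L\ge2$ in (v). In (v) we have $m_*=1$ on $[0,L]$ and $m_*\ge k$ elsewhere. This gives:

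| Medium | Upper bound for $2\mu J/H_0^2$ |
|---|---|
| (ii) | $e^{-2\mu L}$ |
| (iii) | $k$ |
| (iv) | $k+e^{-2\mu L}$ |
| (v) | $\max(k,e^{-2\mu L})$ |

Theorem 1 follows in these four cases.

In (i) with $\eta=0$, the function $ug(u)$ is nonpositive, and it is bounded away from zero on $\rho\le|u|\le1/\rho$. By (5), $u(f_0+pg)\le-\kappa u^2$ for all $u$ once $p$ is large. This case therefore reduces to (ii).

### 2.3 Case (i) with a short gap or $\eta>0$

Here $D=0$ and $m=1$.

**Lemma 7.** *Let $I$ be a half-line with endpoint $x_1$ on which $f=f_0$. Suppose $|v(x_1,t)|\le B$ for $t\le T$, and $|v^{\rm in}|,|w^{\rm in}|\le\varepsilon\psi$. Put $Z=Be^{-\nu|x-x_1|}+\varepsilon\psi$. Then $|v|\le C_2(H_0+Z)$ on $I\times[0,T]$, with $C_2=C_2(\kappa,\gamma)\ge1$. The term $H_0$ may be omitted if $|v|\le\rho$ on $I\times[0,T]$.*

*Proof.* Write $f_0(v)=-cv+h$, where $c=\max(\kappa,-f_0(v)/v)$, and $c=\kappa$ where $v=0$. Then $c$ is bounded. By (5), $|h|\le H_0$, and $h=0$ where $|v|\le\rho$.

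Let $u$ solve $u_t=u_{xx}-cu+h-w$ on $I$ with zero initial and boundary values. Then $z=v-u$ solves $z_t=z_{xx}-cz$. Since $Z''\le\nu^2Z\le cZ$, the maximum principle gives $|z|\le Z$.

Let $\tau\zeta_t=z-\gamma\zeta$ with $\zeta(0)=w^{\rm in}$, so that $|\zeta|\le(1+1/\gamma)Z$. The pair $(u,w-\zeta)$ has zero data and solves (1) with $F=-cu+h-\zeta$. Extend it oddly across $x_1$ and apply Lemma 5, using (6) for the even extension of $Z$. ∎

Set $B=\rho/(4C_2)$ and $\eta_*=B/4$. Choose $\varepsilon$ so that $\varepsilon\psi(L+1)\le B/3$ for all $\beta$. Suppose that, up to time $T$,
$$
|v|\le\rho\ \text{ on }(-\infty,0],\qquad |v|\le B\ \text{ on }[0,L].\tag{8}
$$
Lemma 7 improves the first bound to $\rho/3$. Lemma 7 and (7) also give a constant $Q=Q(f_0,\gamma)$ such that $|v|\le Q$ and $|f_0(v)-w|\le Q$ on $[-1,L+1]$.

Put $d=\min(L/2,\,B/(3Q))$ and $s(x)=\operatorname{dist}(x,[0,L])$. Define a $C^1$ function on $[-1,L+1]$ by
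$$
V(x)=\begin{cases}B/3+(Q/d)\operatorname{dist}(x,[d,L-d])^2,&x\in[0,L],\\ B/3+Qd+2Qs-Qs^2/2,&x\notin[0,L].\end{cases}
$$
Then $V\ge B/3\ge|v^{\rm in}|$. Also $V\ge Q$ at both endpoints, and $V\le2B/3$ on $[0,L]$.

Let $g_0=\min\{|g(u)|:B/3\le|u|\le B\}$, which is positive. On the set where $v>V$,
$$
(\partial_t-\partial_x^2)(v-V)\le\begin{cases}Q-pg_0+2Q/d,&x\in[0,L],\\0,&x\notin[0,L].\end{cases}
$$
The first expression is nonpositive if $p\min(1,L)\ge p_*(f_0,\gamma,g)$. The maximum principle then gives $v\le V$, and in the same way $-v\le V$.

Both bounds in (8) have been strictly improved, so (8) holds for all time. Lemma 7 on the two half-lines, together with (7), gives $|v|+|w|\le C\psi$. This proves Theorem 1. ∎

## 3. Linear estimates uniform in $\gamma$ and $\tau$

In Sections 3–5, $D=0$ and $C$ denotes absolute constants unless a dependence is indicated. Define
$$
\mathcal Bu=u_t+\frac1\tau\int_0^te^{-\gamma(t-s)/\tau}u(s)\,ds .
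$$
Where the initial data vanish, (1) reads $\mathcal Bv=\mathcal Av+f(v,x)$. A rescaling of time turns $\mathcal B$ into a constant multiple of an operator of the same form, with different $\gamma$ and $\tau$.

All functions are extended by zero to $t<0$. Equations hold in distributions for $t<T$, which encodes the zero initial data. We write $u^*(x)=\sup_{t\le T}|u(x,t)|$.

**Lemma 8.** *For $\operatorname{Re}\lambda>0$, the inverse of $\mathcal B+\lambda$ is convolution in time with a function $r_\lambda$ satisfying $\|r_\lambda\|_{L^1(0,\infty)}\le11/\operatorname{Re}\lambda$.*

*Proof.* The Laplace transform of $r_\lambda$ is
$$
\hat r(s)=\frac1{s+\lambda+(\tau s+\gamma)^{-1}}=\frac{s+\gamma/\tau}{(s+s_1)(s+s_2)},
$$
and the last fraction is in lowest terms. For $\operatorname{Re}s>0$, the first denominator has real part at least $\operatorname{Re}\lambda$. Hence $|\hat r|\le N:=1/\operatorname{Re}\lambda$ on the closed right half-plane, and $\operatorname{Re}s_j>0$.

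Put $e_j(s)=2\operatorname{Re}s_j/(s+s_j)$. This is the transform of a function of $L^1$ norm $2$, and its maximum modulus on the imaginary axis is $2$. Moreover $1-e_1=(s-\bar s_1)/(s+s_1)$ has modulus one on that axis.

With $c_1=\hat r(\bar s_1)$, the function $\hat r-c_1e_1$ vanishes at $\bar s_1$. Its numerator over $(s+s_1)(s+s_2)$ has degree at most one. Therefore
$$
\hat r=c_1e_1+c_2(1-e_1)e_2
$$
for some constant $c_2$. We have $|c_1|\le N$, and taking suprema on the imaginary axis gives $2|c_2|\le3N$. Thus $\|r_\lambda\|_1\le2|c_1|+6|c_2|\le11N$. ∎

By the resolvent identity, $\lambda\mapsto r_\lambda$ is holomorphic with values in $L^1$. The fundamental solution of $\mathcal B-\partial_x^2+1$ is the $L^1(0,\infty)$-valued integral
$$
K(x,\cdot)=\frac1{2\pi}\int_{\mathbb R}e^{i\xi x}\,r_{1+\xi^2}\,d\xi ,
$$
which is even and continuous in $x$.

**Lemma 9.** *For $x\ne0$,*
$$
\|K(x,\cdot)\|_1+\|K_x(x,\cdot)\|_1\le Ce^{-|x|/2},\qquad \|K_{xx}(x,\cdot)\|_1\le C/|x| .
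$$

*Proof.* Let $x>0$. In the region $|\operatorname{Im}\xi|\le\frac12(1+|\operatorname{Re}\xi|)$ we have $\operatorname{Re}(1+\xi^2)\ge\frac12(1+(\operatorname{Re}\xi)^2)$. Hence $\|r_{1+\xi^2}\|_1\le C/(1+|\xi|^2)$ there.

Move the contour to $\xi=s+\frac i2(1+|s|)$, $s\in\mathbb R$, on which $|e^{i\xi x}|=e^{-x(1+|s|)/2}$. Differentiating under the integral gives all the bounds except the one for $K_x$ when $x<1$.

For that bound use the contour $\xi=s+\frac i2(|s|-1/x)_+$. Since $r_{1+s^2}$ is even in $s$, we get
$$
\|K_x(x,\cdot)\|_1\le C\int_0^{1/x}\frac{s|\sin sx|}{1+s^2}\,ds+C\int_{1/x}^\infty e^{-(sx-1)/2}\frac{ds}s\le C.\qquad∎
$$

We record three consequences.

**The basic estimate.** Let $u,h,j,\varphi$ be bounded, and suppose that
$$
(\mathcal B-\partial_x^2+\alpha)u=h+j_x+\varphi(t)\,\delta_{x_0}'(x).
$$
Bounded solutions are unique, by Duhamel's formula for the heat equation and Gronwall's inequality. For $\alpha=1$, the solution is therefore given by convolution with $K$. Lemma 9 and parabolic rescaling give, for every $\alpha>0$,
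$$
u^*(x)\le C\int e^{-\sqrt\alpha|x-y|/2}\big(\alpha^{-1/2}h^*+j^*\big)(y)\,dy+Ce^{-\sqrt\alpha|x-x_0|/2}\sup|\varphi| .\tag{9}
$$
The terms $j$ and $\varphi$ will arise as follows. Multiplying a solution $v$ by a cutoff $\chi(x)$ adds $\chi''v-2(\chi'v)_x$ to the right-hand side. Extending $v$ oddly across $x_0$ adds a term $\varphi\,\delta'_{x_0}$ with $|\varphi(t)|=2|v(x_0,t)|$.

**An interior gradient estimate.** If $|u|+|\mathcal Bu-u_{xx}|\le M$ on an interval $I$, then
$$
|u_x|\le C(I,I')\,M\quad\text{on each }I'\Subset I.\tag{10}
$$
To see this, take a cutoff $\chi$ supported in $I$ and equal to one near $I'$. Write $\chi u=K*h+K_x*j$, where $j=-2\chi'u$ vanishes near $I'$. Then differentiate and use Lemma 9.

**A junction.** Let $m=m_-$ for $x<0$ and $m=m_+$ for $x>0$, and put $\theta=m_+/(m_-+m_+)$. Let $u$ be a bounded weak solution of $(\mathcal B-\mathcal A+\alpha)u=h+j_x$, with $j=0$ near $0$. Define
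$$
\tilde u(x)=u(x)\quad(x\le0),\qquad \tilde u(x)=(1-2\theta)u(-x)+2\theta u(x)\quad(x>0).
$$
The flux condition $(1-\theta)u_x(0^-)=\theta u_x(0^+)$ shows that neither $\tilde u$ nor $\tilde u_x$ jumps at $0$. So $\tilde u$ solves the constant-coefficient equation, with the forcing reflected in the same way. For $x\le0$, (9) gives
$$
u^*(x)\le C\Big(\int_{-\infty}^0+\;\theta\int_0^\infty\Big)e^{-\sqrt\alpha|x-y|/2}\big(\alpha^{-1/2}h^*+j^*\big)(y)\,dy .\tag{11}
$$
By symmetry, (9) with $\varphi=0$ holds for all $x$ in the presence of one junction, whatever the ratio $m_+/m_-$.

## 4. Proof of Theorem 3

Let $d(x)=\min(1,x-x_0,x_1-x)$ for the first assertion, and $d(x)=\min(1,x_1-x)$ for the second. We must bound $\Lambda=\max d(x)|v(x,t)|$ by an absolute constant.

Suppose instead that $\Lambda\to\infty$ along a sequence of solutions, with all parameters allowed to vary. Call a sequence of functions *negligible* if it is uniformly bounded and its supremum in time tends to zero locally uniformly in $x$.

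**Step 1: rescaling.** Let the maximum be attained at $(\bar x,\bar t)$, and put $M=|v(\bar x,\bar t)|\ge\Lambda$. For the second assertion, note that $\bar x>x_0$ once $\Lambda>1$, and extend $v$ oddly across $x_0$. In both cases $|v|\le2M$ for $|x-\bar x|\le d(\bar x)/2$. Set
$$
\tilde v(x,t)=M^{-1}v(\bar x+x/M,\;t/M^2).
$$
From now on $\gamma,\tau,\mathcal B$ refer to the rescaled parameters $M^2\gamma$ and $M^4\tau$. For $|x|<\Lambda/2$ we have $|\tilde v|\le2$ and
$$
\mathcal B\tilde v=\tilde v_{xx}-\tilde v^3+O(1/M)+\varphi(t)\,\delta'_{x_*},\qquad|\varphi|\le2/M .
$$
Here $x_*$ is the rescaled reflection point. The last term is absent for the first assertion.

Choose a cutoff $\chi$ supported in $|x|<\Lambda/2$, equal to one for $|x|\le\Lambda/4$, constant near $x_*$, and satisfying $|\chi'|+|\chi''|\le C$. Put $u_0=\chi\tilde v$ and $n(u)=u-u^3$. Then
$$
(\mathcal B-\partial_x^2+1)u_0=n(u_0)+h_0+j_x+\chi(x_*)\varphi\,\delta'_{x_*},
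$$
with $h_0$ and $j$ negligible. By (9), $u_0-K*n(u_0)$ is negligible. Also
$$
|u_0(0,M^2\bar t)|=1.\tag{12}
$$

**Step 2: smoothing.** Define $u_{i+1}=K*n(u_i)$ for $i=0,1,2$. By Lemma 9, convolution with $K$ preserves negligibility and gains one bounded $x$-derivative. Hence each $u_{i+1}-u_i$ is negligible, and $u:=u_3$ satisfies
$$
|u|+|u_x|+|u_{xx}|+|u_{xxx}|\le C.
$$
Let $z$ be the recovery variable of $u$. Then, with zero initial data,
$$
u_t=G-z,\qquad \tau z_t=u-\gamma z,\qquad G:=u_{xx}-u^3+h,
$$
where $h=n(u_2)-n(u_3)$ is negligible. We will show that $u^*(0)\to0$. Since $u-u_0$ is negligible, this contradicts (12).

**Step 3: dissipation.** Fix $R\ge1$. Write $\langle q\rangle=\langle q\rangle_R=\int q\,e^{-|x|/R}dx$, so that $\langle1\rangle=2R$, and let $\mathcal D=\langle u_x^2+u^4\rangle$. Far enough along the sequence, $\langle|h|\rangle\le R^{-3}$ at all times.

Integrate by parts and use $R^{-1}|uu_x|\le\frac12u_x^2+\frac12u^4+\frac18R^{-4}$. This gives
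$$
\langle uG\rangle\le-\tfrac12\mathcal D+CR^{-3}.
$$
Another integration by parts gives $\langle u_{xx}^2\rangle\le\langle|u_x|(|u_{xxx}|+|u_{xx}|)\rangle\le C\langle|u_x|\rangle$. Since $|u_x|+u^2\le R^2(u_x^2+u^4)+R^{-2}$, it follows that
$$
\langle u^2+G^2\rangle\le C_0(R^2\mathcal D+R^{-1})
$$
for an absolute constant $C_0\ge1$. With $\sigma=1/(8C_0R^2)$, the last two displays give
$$
\langle uG\rangle\le-4\sigma\langle u^2+G^2\rangle+CR^{-3}.\tag{13}
$$

**Step 4: a Lyapunov function.** Let $\omega=\sigma\tau/(1+\tau)$ if $\gamma\le1$, and $\omega=0$ if $\gamma>1$. Each of $\omega$, $\omega/\sqrt\tau$ and $\omega/\tau$ is at most $\sigma\le1/8$. Put
$$
E=\tfrac12\langle u^2+\tau z^2\rangle+\omega\langle uz\rangle .
$$
Then $\frac14\langle u^2+\tau z^2\rangle\le E\le\langle u^2+\tau z^2\rangle$, and
$$
E'=\langle uG\rangle-\gamma\langle z^2\rangle+\omega\langle Gz-z^2\rangle+\frac\omega\tau\langle u^2-\gamma uz\rangle .
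$$
For $\gamma\le1$, the last two terms together are at most
$$
\tfrac\sigma2\langle G^2\rangle-\tfrac\omega2\langle z^2\rangle+\tfrac{3\sigma}2\langle u^2\rangle+\tfrac{\sigma\gamma}2\langle z^2\rangle .
$$
For $\gamma>1$ they vanish. In both cases (13) gives
$$
E'\le-\sigma\langle u^2\rangle-\frac{\sigma\tau}{2(1+\tau)}\langle z^2\rangle+CR^{-3}\le-\frac{\sigma}{2(1+\tau)}E+CR^{-3}.
$$
Since $E(0)=0$, we obtain, at all times,
$$
\langle u^2+\tau z^2\rangle_R\le C(1+\tau)/R.\tag{14}
$$

**Step 5: conclusion.** If $\tau\le1$, then (14) gives $\langle u^2\rangle_R\le C/R$.

If $\tau>1$, go further along the sequence and use (14) with $R^7$ in place of $R$. This gives $\langle z^2\rangle_R\le\langle z^2\rangle_{R^7}\le CR^{-7}$, and hence $\langle|z|\rangle_R\le CR^{-3}$. By (13),
$$
\tfrac12\langle u^2\rangle_R'=\langle uG\rangle_R-\langle uz\rangle_R\le-4\sigma\langle u^2\rangle_R+CR^{-3}.
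$$
So $\langle u^2\rangle_R\le C/R$ in this case too.

Because $|u|+|u_x|\le C$, we have $|u(0,t)|^3\le C\langle u^2\rangle_R\le C/R$. As $R$ is arbitrary, $u^*(0)\to0$. This is the required contradiction. ∎

## 5. Proof of Theorem 2

Write $f_0(u)=-\alpha u+N(u)$, so that $|N(u)|\le3u^2$ for $|u|\le1$. Let $c_0\in(0,1]$ be a small absolute constant, to be fixed below. For $\beta>0$ and fixed $T$, put
$$
\psi(x)=\beta+e^{\sqrt\alpha x/4},\qquad X=\sup_{x\le0}\frac{v^*(x)}{\psi(x)}<\infty .
$$
We use the inequality
$$
\int e^{-\sqrt\alpha|x-y|/2}\psi(y)\,dy\le8\alpha^{-1/2}\psi(x).
$$
If $v^*\le c_0\alpha$ on $(-\infty,0]$, then $|N(v)|\le3c_0\alpha X\psi$ there. This forcing therefore contributes at most $Cc_0X\psi(x)$ in (9) or (11).

### 5.1 Media (iii)–(v)

In (v), translate so that the thick segment is $[-L,0]$. This only strengthens the conclusion. In all three cases, $m$ now jumps from $1$ to $k$ at $0$, we have $m=k$ on $(0,2)$, and the data vanish for $x\le2$.

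Suppose that $v^*\le c_0\alpha$ on $(-\infty,0]$. The second part of Theorem 3, applied on $(0,2)$, gives $v^*\le C$ on $[0,1]$. Take a cutoff with $\chi=1$ for $x\le1/2$ and $\chi=0$ for $x\ge1$. Then
$$
(\mathcal B-\mathcal A+\alpha)(\chi v)=\chi N(v)+\chi''v-2(\chi'v)_x .
$$
On $x>0$, the functions $h$ and $j$ in this forcing are bounded by $C$ and supported in $[0,1]$. In cases (iii) and (iv), estimate (11) with $\theta\le k$ gives
$$
X\le Cc_0X+Ck\alpha^{-1/2}.
$$

In case (v), write $\chi=\chi_1+\chi_2$. Here $\chi_2=1$ for $x\le-2L/3$ and $\chi_2=0$ for $x\ge-L/3$, with $|\chi_2'|\le C/L$ and $|\chi_2''|\le C/L^2$. The support of each $\chi_iv$ contains only one junction. Apply (11) to $\chi_1v$, and the one-junction form of (9) to $\chi_2v$. The new cutoff terms have $h^*\le CL^{-2}X\psi$ and $j^*\le CL^{-1}X\psi$. Since $L\sqrt\alpha\ge C_*\ge1$, we get
$$
X\le C(c_0+C_*^{-1})X+Ck\alpha^{-1/2}.
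$$

In every case $k\le(\alpha/C_*)^{3/2}$. Fix $c_0$ small, and then $C_*$ large. We obtain $X\le c_0\alpha/2$. Letting $\beta\to0$ gives
$$
v^*(x)\le\tfrac12c_0\alpha\,e^{\sqrt\alpha x/4}\qquad(x\le0).\tag{15}
$$
This strictly improves the assumed bound. By continuity in time, (15) holds for every $T$.

### 5.2 The shunt

Put $q=\min(\sqrt p,pL)$, and suppose that $v^*\le c_0\alpha$ on $(-\infty,L]$. We first show that
$$
v^*\le C/q\quad\text{on }[0,L].\tag{16}
$$

Theorem 3 gives $v^*\le C$ on $[L,L+1]$. Take a cutoff $\chi$ equal to one on $[-\frac14,L+\frac14]$ and supported in $[-\frac34,L+\frac34]$. By (10), $|v_x|\le C$ on the support of $\chi'$. Hence $u=\chi v$ satisfies
$$
(\mathcal B+A)u=h,\qquad A=-\partial_x^2+1+p\mathbf 1_{[0,L]},\qquad \|h(t)\|_{L^2}\le C+C\|u(t)\|_{L^2(0,L)} .
$$
The operator $A$ is self-adjoint on $L^2(\mathbb R)$, and $A\ge1$.

Let $\Gamma=\{\frac12+se^{\pm i\pi/4}:s\ge0\}$, oriented positively around $[1,\infty)$. For $\lambda\in\Gamma$ we have
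$$
\|r_\lambda\|_1\le C/|\lambda|,\qquad\|(A+|\lambda|)(\lambda-A)^{-1}\|\le C.\tag{17}
$$
Cauchy's formula for $\lambda\mapsto r_\lambda$ and the spectral theorem give
$$
u=\frac1{2\pi i}\int_\Gamma(\lambda-A)^{-1}(r_\lambda*h)\,d\lambda .\tag{18}
$$

Let $\mathcal H=\sup_{t\le T}\|h(t)\|_{L^2}$. Since $\|A^{1/2}(\lambda-A)^{-1}\|\le C|\lambda|^{-1/2}$, formula (18) yields
$$
\sqrt p\,\|u(t)\|_{L^2(0,L)}\le\|A^{1/2}u(t)\|_{L^2}\le C\mathcal H .
$$
Thus $\mathcal H\le C+Cp^{-1/2}\mathcal H$. As $\sqrt p\ge C_*$ is large, $\mathcal H\le C$.

Fix $x\in[0,L]$, and let $G(y)>0$ be the Green function of $A+|\lambda|$ with pole $x$. Choose an interval $I\subset[0,L]$ containing $x$, of length $\ell=\min(L,p^{-1/2})$. Then $p\ell=q$ and $\ell\le1/q$, so
$$
G(x)^2\le\frac2\ell\int_IG^2+2\ell\int_IG'^2\le\frac2q\int_0^L(pG^2+G'^2)\le\frac2q\,G(x).
$$
The last step holds because $G(x)$ is the value of the quadratic form of $A+|\lambda|$ at $G$.

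The maximum principle gives $G(y)\le G(x)e^{-\sqrt{|\lambda|}\,|x-y|}$. Hence $\|G\|_{L^2}\le2q^{-1}|\lambda|^{-1/4}$. By (17) and (18),
$$
|u(x,t)|\le\frac{C\mathcal H}q\int_\Gamma|\lambda|^{-5/4}|d\lambda|\le\frac Cq .
$$
This proves (16).

Now apply (9) to the odd extension of $v|_{x<0}$. It gives $X\le Cc_0X+C/q$. For $c_0$ small and $C_*$ large, we obtain (15), and (16) gives $v^*\le c_0\alpha/2$ on $[0,L]$. By continuity in time, both bounds hold for every $T$.

### 5.3 The recovery variable

Fix $x\le-2$ and put $M=\alpha e^{\sqrt\alpha x/4}$. Apply (10) first to $v$, and then to $v_x$, which solves $\mathcal Bv_x=(v_x)_{xx}+f_0'(v)v_x$. This gives $|v_{xx}+f_0(v)|\le CM$ near $x$.

The recovery equation gives $\gamma|w|\le M$ at $x$, and hence $\tau|w_t|\le2M$. Averaging $w=v_{xx}+f_0(v)-v_t$ over $[t,t+\sqrt\tau]$ yields $|w(x,t)|\le C(1+\tau^{-1/2})M$. This completes the proof of Theorem 2. ∎

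## 6. Proof of Theorem 4

**Part (a).** A stationary barrier in [CP] satisfies $\underline v\le\bar v$, $\underline w\le\bar w$ and, in the weak sense,
$$
-\mathcal A\bar v\ge f(\bar v,x)-\underline w,\qquad -\mathcal A\underline v\le f(\underline v,x)-\bar w,\qquad\gamma\bar w\ge\bar v,\qquad\gamma\underline w\le\underline v .
$$
So $z=\bar v-\underline v\ge0$ satisfies
$$
-\mathcal Az\ge f(\bar v,x)-f(\underline v,x)+\bar w-\underline w\ge f(\bar v,x)-f(\underline v,x)+z/\gamma .
$$
Near $-\infty$ the right-hand side equals $(f_0'(0)+1/\gamma+o(1))z$, which is nonnegative. There $z$ is concave and nonnegative and tends to zero, so it vanishes on a half-line. The strong maximum principle gives $z\equiv0$. The first inequality in the last display then gives $\bar w=\underline w$.

**Reduction to the scalar equation.** Let $w^{\rm in}=0$. On a fixed time interval, Gronwall's inequality bounds $v$ uniformly in $\tau\ge1$, and so $w=O(1/\tau)$. Hence, as $\tau\to\infty$, $v$ converges uniformly on that interval to the solution of
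$$
u_t=\mathcal Au+f(u,x)
$$
with the same datum. It suffices to show that this scalar solution is not blocked.

**Part (b).** We use the classical phase-plane argument, as in [P1, LK]. Let $\Phi(u)=\int_0^uf_0$. Then
$$
\Phi(1)=\frac{1-2\alpha}{12},\qquad \min_{[0,1]}\Phi=\Phi(\alpha)=-\frac{\alpha^3(2-\alpha)}{12}.
$$
Take $s<1$ close to $1$. Let $\phi$ be the positive arch of the solution of $\phi''+f_0(\phi)=0$ with $\phi(0)=s$ and $\phi'(0)=0$, extended by zero. It has compact support because $\Phi(s)>0$.

Placed in $x>L$, this arch is a stationary subsolution, and $1$ is a supersolution. The scalar solution therefore increases to a stationary solution $U$ with $0\le U\le1$.

The quantity $e=\frac12U'^2+\Phi(U)$ is constant on each homogeneous piece. Let $e_-$ and $e_+$ be its values on the left and right half-lines. Evaluating at the centre of the arch gives $e_+\ge\Phi(s)$. In the strip $0\le U\le1$, a positive level set of $e$ contains no closed orbit and no equilibrium other than $(1,0)$. So $e_->0$ forces $U(-\infty)=1$, which gives the claim. It remains to prove that $e_->0$.

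*Media (iii)–(v).* Cross the junctions from right to left. One junction multiplies $U'$ by $k$. The other, if present, multiplies $U'$ by $1/k$ and so does not decrease $e$. Hence
$$
e_-\ge k^2\Phi(s)+(1-k^2)\Phi(\alpha).
$$
Since $k^{-2}=(1+p)^3$, condition (4) makes this positive for $s$ close to $1$.

*The shunt.* Take $c_*\le1/4$. Then $\alpha\le1/4$, and we can arrange $\Phi(s)\ge1/50$. Suppose that $e_-\le0$. Since $\Phi>0$ on $[2\alpha,1]$, we have $U(0)\le2\alpha$. Also $|U'(0)|\le\sqrt{2|\Phi(\alpha)|}\le\alpha$.

On $[0,L]$ we have $|U''|\le(1+p)U$ and $(1+p)L^2\le2$. Gronwall's inequality gives $U\le C\alpha$ and $|U'|\le C\alpha(1+pL)$ there. Thus
$$
1/50\le e_+\le C\alpha^2(1+pL)^2\le Cc_*^2 .
$$
This is false for small $c_*$, so $e_->0$.

**Part (c).** Choose $\omega,u_1>0$ such that $f_0(u)\ge2\omega^2u$ on $[0,u_1]$. Take any nonzero, nonnegative, compactly supported datum, however small. The scalar solution is positive at $t=1$.

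Fix $x<-\pi/(2\omega)$. For small $c>0$, the function $ce^{\omega^2(t-1)}\cos\omega(y-x)$ on $|y-x|\le\pi/(2\omega)$ lies below the solution at $t=1$. It remains a subsolution until its height reaches $u_1$. Hence $\sup_tu(x,t)\ge u_1$ for all such $x$, and the medium does not block. ∎
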